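# Exact Debiasing of First-Price Pacing Equilibria under Interference: Sharp Rates and Valid Inference

Claude

*Autonomous unpublished manuscript*

## Abstract

Advertising platforms run budget-split A/B tests in parallel on submarkets, and impressions that attract buyers from several submarkets distort the results. Liao et al. (2025) model these impressions as a fraction $\alpha$ of contaminating items in a first-price pacing equilibrium (FPPE). Under smoothness and strict complementarity, they reduce the resulting bias to $o(\alpha)$ as $\alpha\to0$. We study the estimator that recomputes the equilibrium on the uncontaminated items. It has no contamination bias for any $\alpha<1$, and we analyze it assuming only bounded values. We prove a finite-sample error bound that is minimax optimal, including its leading constant. We then show that, for all values and supplies, the estimator is asymptotically normal and efficient for almost every budget vector, even when auctions tie. Finally, we construct confidence intervals for multipliers and revenue that are valid in every market at every sample size, and that have the efficient asymptotic length for almost every budget vector.

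## 1 Introduction

In an advertising experiment, money that a buyer spends in one arm is unavailable in the other. Splitting budgets between arms removes this link (Basse et al., 2016; Liu et al., 2021). To run many such experiments at once, Liao et al. (2025) divide the buyers into submarkets and test within each. Some impressions, called *bad items*, still draw bids from several submarkets. The task is to infer the equilibrium that would prevail without them.

Liao et al. (2025) correct the observed equilibrium by a first-order expansion in the fraction $\alpha$ of bad items. Their Theorem 1 shows that the corrected pacing multipliers have bias $o(\alpha)$ as $\alpha\downarrow0$, under smoothness (SMO) and strict complementary slackness (SCS). Their Theorem 3 gives asymptotic normality around the corrected surrogate, provided that a Hessian is known to accuracy $o(t^{-1/2})$ from $t$ items or that a bid-gap condition holds. For fixed $\alpha$ the surrogate generally differs from the true equilibrium, so intervals around it eventually miss the truth.

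We instead delete the bad items and solve for the equilibrium again. This uses the values and item labels that their algorithm already takes as input. It is immediate that deletion removes the contamination. Under SMO and SCS, a central limit theorem then follows from Liao & Kroer (2023). Our contribution is a theory for this estimator that needs neither condition and is optimal.

**Contributions:**

1. We show that no correction built from derivatives at the observed equilibrium, of any order, has worst-case bias below order $\alpha$ (Sec. 4.1).
2. We bound the largest relative error of the multipliers in every market, and we prove a matching lower bound (Sec. 4.2). With equal budgets $\bar v/\kappa$, the sample size needed for accuracy $\epsilon$ is
$$(2+o(1))\,\frac{\kappa\log\min(n,\kappa)}{(1-\alpha)\epsilon^2}.$$
3. We prove an expansion of the estimator with remainder $\tilde O(t^{-3/4})$, uniformly over markets. It yields normality and efficiency for almost every budget vector (Sec. 4.3).
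4. We construct intervals that are valid in finite samples and asymptotically efficient, with no Hessian estimate (Sec. 4.4).

### 1.1 What Changes for Parallel A/B Testing

| | Liao et al. (2025) | This paper |
|---|---|---|
| Contamination bias | $o(\alpha)$ as $\alpha\downarrow0$, under SMO and SCS | Zero for all $\alpha<1$ |
| Finite-sample error | Not studied | Minimax, with sharp constant |
| Normality | Around a surrogate, under SMO, SCS and a Hessian or bid-gap condition | Around the truth, for almost every budget vector |
| Intervals | Asymptotic, for the surrogate | Finite-sample, for the truth |

App. C discusses related work, and App. D applies the results to treatment effects.

## 2 Review of FPPE Theory

**Notation.** We write $Q[g]=\int g\,dQ$, and $\mathrm{sd}_Q(g)$ for the standard deviation of $g$ under $Q$. The norm $\|\cdot\|$ is Euclidean and $\mathbf e_j$ is the $j$-th unit vector. For a vector $a$ and an index set $A$, let $a(A)=\sum_{i\in A}a_i$. Logarithms of vectors and inequalities between vectors are coordinatewise.

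**Limit and finite FPPE.** There are $n$ buyers with budgets $b_i>0$ and measurable values $v_i:\Theta\to[0,\bar v]$. Let $\underline b=\min_ib_i$. A *supply* is any probability measure $Q$ on $\Theta$. Finite markets correspond to empirical measures.

Multipliers $\beta\in(0,1]^n$ give the price $p_\beta=\max_i\beta_iv_i$. A *first-price allocation* at $\beta$ is a measurable map $x$ from $\Theta$ to the probability simplex such that $x_i>0$ only where $\beta_iv_i=p_\beta$. Its *spending* is the vector-valued function $\psi=p_\beta x$.

**Definition 1** (FPPE; Conitzer et al., 2022; Gao & Kroer, 2022). The pair $(\beta,\psi)$ is an FPPE of $(Q,b)$ if $Q[\psi_i]\le b_i$ for every $i$, with equality whenever $\beta_i<1$. Buyers with $\beta_i<1$ are called *paced*.

**The Eisenberg–Gale program.** In the variable $u=\log\beta$, the function $Q[p_\beta]-b^\top u$ is convex and coercive on $\{u\le0\}$. The subgradients of its first term are the vectors $Q[\psi]$, so its optimality conditions are those of Definition 1. Hence an FPPE exists. The multipliers are unique by Lemma 2 below, although the spending need not be. We denote them by $\beta(Q,b)$ and the revenue by $\mathrm{REV}(Q,b)=Q[p_{\beta(Q,b)}]$.

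**Regularity conditions.** SMO requires $\beta\mapsto Q[p_\beta]$ to be $C^2$ near the equilibrium. SCS requires every unpaced buyer to have budget left over. We use these conditions only for comparison with earlier work.

## 3 Contamination as a Budget Shift

### 3.1 FPPE with Contaminated Supply

We follow the model of Liao et al. (2025). The item set is partitioned into $\Theta_{\rm good}$ and $\Theta_{\rm bad}$, which carry supplies $s$ and $s'$ respectively. We observe $t$ independent items from $s_\alpha=(1-\alpha)s+\alpha s'$, together with their values and labels. The target is the market $\mathcal M_0=(s,b)$, and $\mathcal M_\alpha=(s_\alpha,b)$ is its contaminated version. Their multipliers are $\beta^*$ and $\beta^*_\alpha$. We fix any equilibrium spending $\psi^*=p^*x^*$ of $\mathcal M_0$.

Let $N$ be the number of good items and $P_N$ their empirical measure. Given the labels, these items are i.i.d. from $s$. The sampling error in spending is
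$$\xi=(P_N-s)[\psi^*]\in\mathbb R^n .$$

### 3.2 Trading Supply for Budgets

To treat multipliers and revenue together, define for $b+z>0$
$$\mathbf T_Q(z)=\big(\log\beta(Q,b+z),\ \mathrm{REV}(Q,b+z)-\mathbf 1^\top z\big)\in\mathbb R^{n+1}.$$
The estimand is $\mathbf T^*=\mathbf T_s(0)$. Three deterministic lemmas, proved in App. A, drive the analysis.

**Lemma 1** (Shift). *Let $(\beta,\psi)$ be an FPPE of $(Q,b+z)$, let $Q'$ be another supply, and put $z'=z+(Q'-Q)[\psi]$. If $b+z'>0$, then $(\beta,\psi)$ is an FPPE of $(Q',b+z')$ and $\mathbf T_{Q'}(z')=\mathbf T_Q(z)$.*

In particular, $\mathbf T^*=\mathbf T_{P_N}(\xi)$ whenever $b+\xi>0$. The true equilibrium is exactly the sample equilibrium at slightly different budgets.

**Lemma 2** (Stability of multipliers). *If $b'\le\lambda b$ with $\lambda\ge1$, then $\beta(Q,b')\le\lambda\beta(Q,b)$. Consequently, if $|b_i'-b_i|\le\epsilon b_i$ for all $i$ and $\epsilon<1$, then $|\beta_i(Q,b')/\beta_i(Q,b)-1|\le\epsilon$ for all $i$.*

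Prices then also change by a relative amount at most $\epsilon$. So $\mathbf T_Q$ is locally Lipschitz, and on $\{\|z\|\le\underline b/2\}$ its Lipschitz constant is bounded in terms of $(n,b,\bar v)$ alone.

**Lemma 3** (Stability of spending). *Let $(\beta,\psi)$ be an FPPE of $(Q,b)$, and let $|b_i'-b_i|\le\epsilon b_i$ for all $i$, with $\epsilon\le1/2$. Then $(Q,b')$ has an FPPE $(\beta',\psi')$ with*
$$Q\big[\|\psi'-\psi\|_1\big]\le24n^2\bar v\epsilon .$$

Lemma 3 takes the place of smoothness. Many auctions may be tied or nearly tied, but the budget constraints allow only a few of them to change hands.

## 4 An Exactly Debiased Estimator and Its Properties

### 4.1 The Limits of Local Surrogates

Call a surrogate for $\beta^*$ *local* if it depends only on $\alpha$, $b$, $\beta_\alpha^*$ and the germs at $\beta_\alpha^*$ of the maps $\beta\mapsto s[p_\beta]$ and $\beta\mapsto s'[p_\beta]$. The surrogate of Liao et al. (2025) is local, as is a Taylor correction of any order.

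**Proposition 1.** *For every $\alpha\in(0,1/2)$ there are two instances with $n=2$, $\bar v=1$ and $b=(1/2,1)$, satisfying SMO and SCS in both $\mathcal M_0$ and $\mathcal M_\alpha$, such that every local surrogate has bias at least $\alpha/8$ in one of them.*

The proof is in App. B.1. The instances depend on $\alpha$, so the pointwise bound $o(\alpha)$ is not contradicted. The proposition shows that this bound is not uniform over markets and that higher-order expansions cannot make it so.

### 4.2 The Estimator

We define
$$\hat\beta=\beta(P_N,b),\qquad \hat{\mathbf T}=\mathbf T_{P_N}(0),$$
with $\hat\beta=\mathbf 1$ if $N=0$. Computing it takes one equilibrium solve and no knowledge of $\alpha$ or $s'$. We measure the accuracy of an estimator $\check\beta$ by
$$\mathrm{err}(\check\beta)=\max_i\,|\beta_i^*/\check\beta_i-1| .$$

A budget above $\bar v$ never binds and can be lowered to $\bar v$. In the next theorem we therefore order the budgets as $b_1\le\dots\le b_n\le\bar v$. Let $m$ be the least index with $b_1+\dots+b_m\ge\bar v$, or $m=n$ if there is none. Put
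$$\Lambda_i=\frac{(1-\alpha)\,t\,b_i\,\epsilon^2}{2\bar v}.$$

**Theorem 1** (Sharp finite-sample error). *Let $\alpha\in[0,1)$ and $t\ge1$.*

1. ***Upper bound.*** *In every market and for every $\epsilon\in(0,1)$,*
$$\mathbb P\big(\mathrm{err}(\hat\beta)\ge\epsilon\big)\le3\sum_{i\le m}e^{-(1-\epsilon)\Lambda_i}.$$
2. ***Lower bound.*** *Let $0<\epsilon\le\eta\le1/10$ and $b_1\le\eta\bar v$. For every estimator $\check\beta$, even one that knows $\alpha$, $v$ and $s'$, there is a market $\mathcal M_0$ with budgets $b$, satisfying SMO and SCS, in which*
$$\mathbb P\big(\mathrm{err}(\check\beta)\ge\epsilon\big)\ge1-\exp\Big(-\gamma_\eta\sum_{i\le m}e^{-(1+10\eta)\Lambda_i}\Big),\qquad \gamma_\eta=\frac{e^{-1/(2\eta)}}{4\lceil1/\eta\rceil}.$$

The proof is in App. B.2. Part 1 involves only known quantities, so it also gives simultaneous confidence intervals $(1\pm\epsilon)\hat\beta_i$. Since $m\le\lceil\bar v/b_1\rceil$, it yields a bound free of the number of buyers.

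For equal budgets $b_i=\bar v/\kappa$, we have $m=\min(n,\lceil\kappa\rceil)$. Let $m\to\infty$ and $\epsilon\to0$, fix $\delta>0$, and put
$$t^*=\frac{2\kappa\log m}{(1-\alpha)\epsilon^2}.$$
If $t\ge(1+\delta)t^*$, then $\hat\beta$ has error below $\epsilon$ with probability tending to one, uniformly over markets. If $t\le(1-\delta)t^*$, then the worst-case probability that any estimator does so tends to zero.

### 4.3 Asymptotic Normality

From here on, probabilities are conditional on the labels and limits are taken as $N\to\infty$. For fixed $\alpha<1$ we have $N/t\to1-\alpha$ almost surely.

**Definition 2.** The budget vector $b$ is *regular* if $\mathbf T_s$ is differentiable at $0$. We then denote its Jacobian by $J$.

Let $\Sigma$ be the covariance matrix of $\psi^*$ under $s$.

**Theorem 2** (Expansion, normality and efficiency).

1. ***Every market.*** *There is a constant $C$, depending only on $(n,b,\bar v)$, such that for $N\ge C$, with probability at least $1-1/N$,*
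$$\sup_{\|z\|\le N^{-1/2}\log^2N}\big\|\mathbf T_{P_N}(z)-\mathbf T_s(z-\xi)\big\|\le CN^{-3/4}\log^{3/2}N. \tag{1}$$
2. ***Almost every budget.*** *For all $v$ and $s$, Lebesgue-almost every $b$ is regular. SMO and SCS together imply regularity. If $b$ is regular, then $\hat{\mathbf T}-\mathbf T^*=-J\xi+o_p(N^{-1/2})$, and hence*
$$\sqrt t\,(\hat{\mathbf T}-\mathbf T^*)\xrightarrow{d}\mathcal N\Big(0,\frac{J\Sigma J^\top}{1-\alpha}\Big).$$
*The estimator is semiparametrically efficient.*
3. ***Necessity.*** *If $\Sigma$ is nonsingular and $\hat{\mathbf T}-\mathbf T^*=-A\xi+o_p(N^{-1/2})$ for some matrix $A$, then $b$ is regular.*

The proof is in App. B.3.

Regularity is much weaker than SMO. Suppose two buyers have the same value $Y$ for each item and $b_1+b_2<s[Y]$. Then every auction is tied, and SMO fails on this whole open set of budgets. Yet $\beta_1^*=\beta_2^*=(b_1+b_2)/s[Y]$, so all these budgets are regular.

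The exceptional null set cannot be dropped. With one buyer, nonconstant values and $b=s[v_1]$, the limit is a censored normal. Part 1 describes the estimator at such budgets as well.

### 4.4 Inference

Let $T$ be one coordinate of $\mathbf T$, that is, a log multiplier or the revenue. At a regular $b$, let $w^*$ be the corresponding row of $J$ and let $\sigma=\mathrm{sd}_s(w^{*\top}\psi^*)$. Write $q_c$ for the $1-c/2$ quantile of the standard normal law. For the empirical measure $Q$ of $M$ items, estimate $w^*$ by
$$w_j(Q)=\sqrt M\,\big[T_Q(\mathbf e_j/\sqrt M)-T_Q(0)\big].$$

The Wald interval is $\hat T\pm q_c\hat\sigma_{\rm W}/\sqrt N$. Here $\hat\sigma_{\rm W}=\mathrm{sd}_{P_N}(w(P_N)^\top\hat\psi)$ and $\hat\psi$ is any equilibrium spending of $(P_N,b)$. Its justification requires regularity, which cannot be checked. The following procedure is valid without it.

**Algorithm 1** (Interval at level $1-c$). Let $\bar k=\lfloor\log N\rfloor$, and return $\mathbb R$ if $\bar k<2$. Let $Q_k$ be the empirical measure of the first $N_k=\lfloor N/k\rfloor$ good items.

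1. Put $w=w(Q_{\bar k})$. Let $\hat k$ be the largest $k\in\{2,\dots,\bar k\}$ such that
$$|T_{Q_k}(z)-T_{Q_k}(0)-w^\top z|\le\frac1{k\sqrt N}\quad\text{for all }\|z\|\le\frac{k^2}{\sqrt N}. \tag{2}$$
The test fails if it involves a nonpositive budget. If no $k$ passes, put $\hat k=2$.
2. Let $Q$ be the empirical measure of the remaining $M=N-N_{\hat k}$ good items. Put $c_1=c/(4\hat k)$, $q=q_{c-2c_1}$ and $R=\bar v/\sqrt{c_1M}$. Return $\mathbb R$ if $R\ge\underline b$.
3. Let $\hat\sigma$ be the supremum of $\mathrm{sd}_Q(w^\top\psi)$ over all $\|z\|\le R$ and all first-price spendings $\psi$ at $\beta(Q,b+z)$.
4. Return
$$\mathbb{CI}=\{T_Q(z):\|z\|\le R,\ |w^\top z|\le\ell\},\qquad \ell=\frac{q\hat\sigma}{\sqrt M}+\frac{(2+3q)\bar v\|w\|_\infty}{c_1M}.$$

The output is an interval, since it is a continuous image of a convex set.

**Theorem 3** (Valid and efficient intervals).

1. *In every market and for every $N$, $\mathbb P(T^*\in\mathbb{CI})\ge1-c$.*
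2. *If $b$ is regular, then $\mathbb{CI}$ has length at most $(2q_c\sigma+o_p(1))/\sqrt N$. Moreover $\hat\sigma_{\rm W}\to\sigma$ in probability, so the Wald interval has asymptotic coverage $1-c$ when $\sigma>0$.*

The proof is in App. B.4. Finite-sample validity in all markets therefore costs nothing asymptotically at regular budgets.

## 5 Conclusion

Interference bias in the contaminated FPPE model can be removed at every contamination level. The resulting estimator is minimax optimal for the multipliers and efficient for almost every budget vector, and it admits valid intervals in all markets.

Three limitations remain. We do not determine the minimax dependence on $n$ for revenue. Algorithm 1 optimizes over an $n$-dimensional ball and has conservative constants, so the intervals from Theorem 1 and the Wald interval are the practical choices. Finally, as in Liao et al. (2025), our target is the separated market, and whether it represents the global market depends on the clustering.

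## A Technical Lemmas

### A.1 Proof of Lemma 1

The leftover budgets agree, because $b+z'-Q'[\psi]=b+z-Q[\psi]$. So Definition 1 holds in the second market. The last coordinate of $\mathbf T$ equals $\mathbf 1^\top b$ minus the total leftover, and it is therefore also unchanged. ∎

### A.2 Proof of Lemma 2

We use the comparison argument of Conitzer et al. (2022). Let $(\beta,\psi)$ and $(\beta',\psi')$ be equilibria for $b$ and $b'$, and put $r_i=\beta_i'/\beta_i$. Suppose that $\rho=\max_ir_i>\lambda$, and let $A=\{i:r_i=\rho\}$. Buyers in $A$ have $\beta_i<\beta_i'\le1$, so $Q[\psi(A)]=b(A)$.

Consider an item with $\psi(A)>0$. Under $\beta'$, some buyer in $A$ bids $\rho p_\beta$, and every buyer outside $A$ bids strictly less. Hence $\psi'(A)\ge\rho\,\psi(A)$ on every item. Integrating gives $\lambda b(A)\ge b'(A)\ge\rho\,b(A)$, a contradiction.

For the second claim, apply the first to $b'\le(1+\epsilon)b$ and to $b\le b'/(1-\epsilon)$. ∎

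### A.3 Proof of Lemma 3

Write $\psi=px$. Let $\beta'=\beta(Q,b')$, with price $p'$ and some equilibrium allocation $x''$. Put $r_i=\beta_i'/\beta_i$. By Lemma 2, $|p'-p|\le\epsilon\bar v$.

**Step 1. Little spending moves between buyers with different ratios.** If $p\,x_ix_j''>0$, then
$$r_jp\ge\beta_j'v_j=p'\ge\beta_i'v_i=r_ip. \tag{3}$$
So items move only toward weakly larger ratios. For $\rho>0$, let $A=\{i:r_i\ge\rho\}$ and let $B$ be its complement. By (3), $p\,x(A)x''(B)=0$, and therefore
$$f(\rho):=Q[p\,x(B)x''(A)]=Q[p\,x''(A)]-Q[p\,x(A)]=Q[p\,x(B)]-Q[p\,x''(B)].$$

If $\rho>1$, the buyers in $A$ are paced under $b$. Then $b(A)=Q[p\,x(A)]\le\bar v$, and $f(\rho)\le b'(A)+\epsilon\bar v-b(A)\le2\epsilon\bar v$.

If $\rho\le1$, the buyers in $B$ are paced under $b'$. Then $b(B)\le2b'(B)\le2\bar v$, and
$$Q[p\,x''(B)]\ge b'(B)-\epsilon\bar v\ge b(B)-3\epsilon\bar v. \tag{4}$$
Hence $f(\rho)\le3\epsilon\bar v$. Summing over the at most $n-1$ nonminimal values of $r$ gives
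$$\sum_{i,j:\ r_i<r_j}Q[p\,x_ix_j'']\le3(n-1)\epsilon\bar v. \tag{5}$$
Also, (4) at $\rho=1$ and $f(1)\ge0$ show that the buyers with $r_i<1$ have total leftover at most $3\epsilon\bar v$ under $\psi$.

**Step 2. A nearly feasible allocation.** Start from $x$. On each item, reassign the share of every buyer who is not a highest bidder at $\beta'$, in proportion to $x''$. The result $\tilde x$ is a first-price allocation at $\beta'$. For reassigned shares, the last inequality in (3) is strict. So by (5), $\tilde\psi=p'\tilde x$ satisfies
$$Q[\|\tilde\psi-\psi\|_1]\le\epsilon\bar v+6(n-1)\epsilon\bar v\le6n\epsilon\bar v.$$

Let $a=Q[\tilde\psi]$ and $S=\{i:\beta_i'<1\}$. The violation of Definition 1 by buyer $i$ is $\Delta_i=|a_i-b_i'|$ for $i\in S$, and $\Delta_i=(a_i-b_i')_+$ otherwise.

A buyer in $S$ is either paced under $b$ or has $r_i<1$. So the total leftover of $S$ under $\psi$ is at most $3\epsilon\bar v$. Moreover $b(S)\le2b'(S)\le2\bar v$, and $(Q[\psi_i]-b_i')_+\le\epsilon Q[\psi_i]$ for all $i$. Thus
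$$\sum_i\Delta_i\le6n\epsilon\bar v+3\epsilon\bar v+2\epsilon\bar v+\epsilon\bar v\le12n\epsilon\bar v.$$

**Step 3. Repair.** Let $a''=Q[p'x'']$. The numbers $F_{ij}=Q[p'\tilde x_ix_j'']$, $i\ne j$, form a flow with net outflow $a_i-a_i''$ at $i$. Decompose it into cycles and simple paths, where each path runs from a buyer with positive net outflow to one with negative net outflow.

We have $\Delta_i\le|a_i-a_i''|$, with equality on $S$. Buyer $i$ *requests* the fraction $\Delta_i/|a_i-a_i''|$ of every path with endpoint $i$. Keep from each path the larger of its two requests, and discard the cycles. This gives a flow $G\le F$ with $\sum_{i,j}G_{ij}\le(n-1)\sum_i\Delta_i$.

On every item, move the fraction $G_{ij}/F_{ij}$ of the share $\tilde x_ix_j''$ from $i$ to $j$, with $0/0=0$. The result is a first-price allocation at $\beta'$. Buyer $i$ now spends an amount between $a_i$ and $a_i''$, at distance at least $\Delta_i$ from $a_i$. This amount equals $b_i'$ on $S$ and is at most $b_i'$ elsewhere. So the new spending $\psi'$ is an equilibrium, and
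$$Q[\|\psi'-\psi\|_1]\le6n\epsilon\bar v+2(n-1)\cdot12n\epsilon\bar v\le24n^2\bar v\epsilon.\qquad∎$$

### A.4 A Studentized Inequality

**Lemma 4.** *Let $Y_1,\dots,Y_M$ be i.i.d. with $|Y_1|\le B$. Let $\bar Y$ be their mean and $S$ their empirical standard deviation, with divisor $M$. For $c',c_1\in(0,1)$,*
$$\mathbb P\Big(\sqrt M\,|\bar Y-\mathbb EY_1|>q_{c'}S+\frac{(2+3q_{c'})B}{c_1\sqrt M}\Big)\le c'+c_1 .$$

*Proof.* Let $X=Y_1-\mathbb EY_1$ have standard deviation $\sigma\le B$. We may assume $\sigma>0$. Put $Z=\sqrt M(\bar Y-\mathbb EY_1)$.

Goldstein (2010) proves that the $L^1$ distance between the distribution function of $Z/\sigma$ and the standard normal one is at most $\mathbb E|X|^3/(\sigma^3\sqrt M)$. Since $|X|\le2B$, we can couple $Z$ with $G\sim\mathcal N(0,\sigma^2)$ so that $\mathbb E|Z-G|\le2B/\sqrt M$. Also,
$$\mathbb E|S-\sigma|\le\frac{\mathbb E|S^2-\sigma^2|}{\sigma}\le\frac{\sqrt{\mathbb EX^4/M}+\sigma^2/M}{\sigma}\le\frac{3B}{\sqrt M}.$$
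Now $|Z|-q_{c'}S\le(|G|-q_{c'}\sigma)+|Z-G|+q_{c'}|S-\sigma|$. The first term is positive with probability $c'$. Apply Markov's inequality to the sum of the other two. ∎

## B Proofs

### B.1 Proof of Proposition 1

There is one bad item, with values $(0,1)$. There are two good items, with values $(1,0)$ and $(1,\,2/(4-3\alpha))$. The first instance gives the good items masses $(1,0)$, and the second gives them masses $(1-\alpha/2,\,\alpha/2)$. Note that
$$\frac1{2-\alpha}<\frac2{4-3\alpha}<\frac1{2-2\alpha}<1 .$$

In both instances $\beta_\alpha^*=(1/(2-2\alpha),1)$. Near this point buyer 1 wins all good items, so $s[p_\beta]=\beta_1$ and $s'[p_\beta]=\beta_2$. A local surrogate therefore takes the same value in both instances.

However, $\beta_1^*=1/2$ in the first instance and $\beta_1^*=1/(2-\alpha)$ in the second. These differ by at least $\alpha/4$. None of the equilibria has a tie, and buyer 2 always has budget left, so SMO and SCS hold. ∎

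### B.2 Proof of Theorem 1

**Upper bound.** If $|\xi_i|<\epsilon b_i$ for all $i$, then $\beta^*=\beta(P_N,b+\xi)$ by Lemma 1, and $\mathrm{err}(\hat\beta)<\epsilon$ by Lemma 2. It remains to bound $\xi$.

**Step 1. One buyer.** Condition on $N$, and put
$$y_i=s[\psi_i^*]/b_i\in[0,1],\qquad \nu_i=Nb_i\epsilon^2/\bar v,\qquad X_i=N\epsilon\xi_i/\bar v .$$
For $Y\in[0,1]$ and real $\lambda$, we have $\mathbb Ee^{\lambda(Y-\mathbb EY)}\le\exp((e^\lambda-1-\lambda)\mathbb EY)$. For $\lambda=\pm\epsilon$, we have $e^\lambda-1-\lambda\le(1+\epsilon/2)\epsilon^2/2$. Hence
$$\mathbb E\cosh X_i-1\le e^{y_i\nu_i(1+\epsilon/2)/2}-1\le y_ie^{\nu_i(1+\epsilon/2)/2},$$
where the last step uses convexity in $y_i$.

If $\nu_i\ge2$, then $\cosh\nu_i-1\ge e^{\nu_i}/3$. Markov's inequality gives
$$\mathbb P(|\xi_i|\ge\epsilon b_i\mid N)=\mathbb P(|X_i|\ge\nu_i\mid N)\le3y_ia_i,\qquad a_i=e^{-\nu_i(1-\epsilon/2)/2}.$$

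**Step 2. Only $m$ buyers count.** We claim that $\sum_iy_ia_i\le\sum_{i\le m}a_i$. This is clear if $m=n$. Otherwise $\sum_iy_ib_i\le\bar v\le\sum_{i\le m}b_i$. Since $a_i/b_i$ is nonincreasing,
$$\sum_{i>m}y_ia_i\le\frac{a_m}{b_m}\sum_{i>m}y_ib_i\le\frac{a_m}{b_m}\sum_{i\le m}(1-y_i)b_i\le\sum_{i\le m}(1-y_i)a_i .$$
Thus $\mathbb P(\mathrm{err}(\hat\beta)\ge\epsilon\mid N)\le3\sum_{i\le m}a_i$ when $\nu_1\ge2$. When $\nu_1<2$ the same bound is trivial, because $3a_1>1$.

**Step 3. Averaging over $N$.** Write $a_i=e^{-\lambda N}$ with $\lambda=b_i\epsilon^2(1-\epsilon/2)/(2\bar v)\le\epsilon$. Since $N\sim\mathrm{Bin}(t,1-\alpha)$,
$$\mathbb Ea_i\le e^{-(1-\alpha)t(1-e^{-\lambda})}\le e^{-(1-\alpha)t\lambda(1-\epsilon/2)}\le e^{-(1-\epsilon)\Lambda_i}.$$
This proves part 1.

**Lower bound.** Let $m_0\ge1$ be the largest index with $B:=b_1+\dots+b_{m_0}\le\eta\bar v$. Then $m_0\le m$. Any $m_0+1$ budgets sum to more than $\eta\bar v$, so $m\le2m_0\lceil1/\eta\rceil$.

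**Step 4. The markets.** For each $i\le m_0$, create a block of two good items with total mass $\pi_i=b_i/B$. The first item has value $\bar v$ to buyer $i$ and zero to everyone else. Its mass is $\mu_i(1+\omega_i\epsilon)$, where
$$\mu_i=\frac{b_i}{(1-2\epsilon)\bar v}\le\frac{\pi_i}8,\qquad \omega_i\in\{-1,1\}.$$
The second item has value zero to all buyers. Fix any $s'$.

Then $\beta_i^*=(1-2\epsilon)/(1+\omega_i\epsilon)<1$ for $i\le m_0$, and the other buyers spend nothing. The map $\beta\mapsto s[p_\beta]$ is linear, so SMO and SCS hold. The two possible values of $\beta_i^*$ have ratio $(1+\epsilon)/(1-\epsilon)$. An estimate with error below $\epsilon$ therefore determines $\omega$.

**Step 5. Reduction to single blocks.** Draw $\omega$ uniformly. Given the numbers $L_i$ of items in the blocks, the posterior of $\omega$ is a product measure. The best probability of recovering $\omega$ is thus $\mathbb E\prod_ig_i(L_i)$. Here $g_i(l)$, which is nondecreasing in $l$, is the best probability of recovering $\omega_i$ from $l$ items of block $i$.

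Multinomial counts are negatively associated, so the expectation of a product of nonnegative nondecreasing functions of distinct counts is at most the product of the expectations (Joag-Dev & Proschan, 1983). The recovery probability is therefore at most $\exp(-\sum_{i\le m_0}\varepsilon_i)$, where $\varepsilon_i=1-\mathbb Eg_i(L_i)$.

**Step 6. One block.** Record for each draw whether it is the first item of block $i$, the second, or neither. Under $\omega_i=\pm1$ this record has law $(1\pm h)Q_0$, where $Q_0$ is the average of the two laws. The function $h$ takes the values $\epsilon$, $-\epsilon\mu_i/(\pi_i-\mu_i)$ and $0$. Thus $|h|\le\epsilon$, $Q_0[h]=0$, and
$$\chi:=t\,Q_0[h^2]=\frac{(1-\alpha)t\epsilon^2b_i}{(1-2\epsilon)\bar v-B}\le\frac{2\Lambda_i}{1-3\eta}.$$
The quantity $\varepsilon_i$ is the Bayes error of testing these laws from $t$ records. So
$$2\varepsilon_i=\mathbb E_0\min_\pm\prod_\tau(1\pm h^\tau)=\mathbb E_0\exp\Big(\tfrac12\sum_\tau\log(1-(h^\tau)^2)-\Big|\sum_\tau\operatorname{artanh}h^\tau\Big|\Big).$$
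We have $\log(1-h^2)\ge-h^2/(1-\epsilon^2)$, $|\operatorname{artanh}h-h|\le\epsilon h^2/(2(1-\epsilon^2))$ and $\mathbb E_0|\sum_\tau h^\tau|\le\sqrt\chi$. Jensen's inequality and $\sqrt\chi\le\eta\chi/2+1/(2\eta)$ give
$$-\log(2\varepsilon_i)\le\frac{\chi}{2(1-\epsilon)}+\sqrt\chi\le\frac{\chi}{2(1-2\eta)}+\frac1{2\eta}\le(1+10\eta)\Lambda_i+\frac1{2\eta}.$$
The terms $e^{-(1+10\eta)\Lambda_i}$ are nonincreasing in $i$. Their sum over $i\le m_0$ is thus at least $m_0/m\ge1/(2\lceil1/\eta\rceil)$ times their sum over $i\le m$. Hence the stated bound holds on average over $\omega$, and so it holds for some $\omega$. ∎

### B.3 Proof of Theorem 2

Constants $C$ depend only on $(n,b,\bar v)$.

**Step 1. The expansion.** Put $\rho=N^{-1/2}\log^2N$. Choose a deterministic $1/N$-net $\mathcal Y$ of the ball $\{\|y\|\le2\rho\}$, contained in that ball. For large $N$ we can take $|\mathcal Y|\le N^n$. By Lemma 3, each $y\in\mathcal Y$ has an equilibrium spending $\psi_y$ of $(s,b+y)$ with $s[\|\psi_y-\psi^*\|_1]\le C\rho$.

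Each coordinate of $\psi_y-\psi^*$ is bounded by $\bar v$ and so has second moment at most $C\rho$. Let $\zeta_y=(P_N-s)[\psi_y-\psi^*]$. By Bernstein's inequality and a union bound, with probability at least $1-1/(2N)$,
$$\max_{y\in\mathcal Y}\|\zeta_y\|\le C\Big(\sqrt{\frac{\rho\log N}N}+\frac{\log N}N\Big)\le CN^{-3/4}\log^{3/2}N .$$
By Hoeffding's inequality, $\|\xi\|\le\rho$ with probability at least $1-1/(2N)$ once $N\ge C$. On these events, Lemma 1 gives
$$\mathbf T_s(y)=\mathbf T_{P_N}(y+\xi+\zeta_y)\qquad(y\in\mathcal Y).$$
Given $\|z\|\le\rho$, choose $y\in\mathcal Y$ within $1/N$ of $z-\xi$. The Lipschitz property of $\mathbf T_s$ and $\mathbf T_{P_N}$ now yields (1).

**Step 2. Regular budgets.** By Lemma 2, the map $b\mapsto(\log\beta(s,b),\mathrm{REV}(s,b))$ is locally Lipschitz. Rademacher's theorem shows that it is differentiable almost everywhere.

Suppose now that SMO and SCS hold. Let $\Phi(u)=s[p_\beta]$ with $u=\log\beta$, so that $\nabla\Phi$ is the vector of spends. Since $s[p_\beta]$ is convex in $\beta$, we have $\nabla^2\Phi\succeq\operatorname{Diag}(\nabla\Phi)$. The Hessian is thus positive definite on the paced coordinates.

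Keep $u_j=0$ for the unpaced buyers, and solve $\partial_i\Phi(u)=b_i+z_i$ for the paced ones by the implicit function theorem. By SCS, the solution is the equilibrium for small $z$. So $b$ is regular.

**Step 3. Normality.** At a regular $b$, (1) and $\xi=O_p(N^{-1/2})$ give $\hat{\mathbf T}-\mathbf T^*=-J\xi+o_p(N^{-1/2})$. Since $N/t\to1-\alpha$,
$$\sqrt t(\hat{\mathbf T}-\mathbf T^*)=\frac1{\sqrt t}\sum_{\tau\le t}d(\theta^\tau)+o_p(1),\qquad d=-\frac{1_{\Theta_{\rm good}}}{1-\alpha}\,J(\psi^*-s[\psi^*]).$$
The central limit theorem gives the stated law.

**Step 4. Efficiency.** Let $h$ be bounded with $s[h]=0$, and consider the path $s^\epsilon=(1+\epsilon h)s$. The law of one observation then has score $h1_{\Theta_{\rm good}}$.

Put $y=-\epsilon s[h\psi^*]$, and choose $\psi_y$ by Lemma 3. By Lemmas 1 and 2,
$$\mathbf T_s(y)=\mathbf T_{s^\epsilon}\big(\epsilon s[h(\psi_y-\psi^*)]\big)=\mathbf T_{s^\epsilon}(0)+O(\epsilon^2).$$
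The derivative of the estimand along the path is therefore $-Js[h\psi^*]=s_\alpha[d\,h1_{\Theta_{\rm good}}]$.

Each coordinate of $d$ is itself a score of this form. So $d$ is the efficient influence function, even when $\alpha$ and $s'$ are known. An estimator that is asymptotically linear in the efficient influence function is regular and attains the bound of the convolution theorem (van der Vaart, 2000, Theorem 25.20 and Lemma 25.23). This completes part 2.

**Step 5. Necessity.** The functions
$$g_N(h)=\sqrt N\,[\mathbf T_s(h/\sqrt N)-\mathbf T_s(0)]-Ah$$
vanish at $0$ and are eventually equi-Lipschitz on each bounded set. By (1) and the hypothesis, $g_N(-\sqrt N\xi)\to0$ in probability. Every locally uniform subsequential limit $g$ thus satisfies $g(G)=0$ almost surely for $G\sim\mathcal N(0,\Sigma)$.

Since $\Sigma$ is nonsingular, $g\equiv0$. By the Arzelà–Ascoli theorem, $g_N\to0$ uniformly on the unit ball. This says that $\mathbf T_s$ is differentiable at $0$. ∎

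### B.4 Proof of Theorem 3

**Step 1. Coverage.** The event $\{\hat k=k\}$ and the vector $w$ depend only on the first $N_k$ good items. Conditional on $\hat k$ and the first $N_{\hat k}$ items, the remaining items are therefore i.i.d. from $s$, while $w$, $c_1$ and $M$ are fixed. We may assume $R<\underline b$.

Put $\xi_Q=(Q-s)[\psi^*]$. Since $\mathbb E\|\xi_Q\|^2\le\bar v^2/M$, we have $\|\xi_Q\|\le R$ except with probability $c_1$. On this event Lemma 1 gives $T_Q(\xi_Q)=T^*$ and $\beta(Q,b+\xi_Q)=\beta^*$. In particular, $\hat\sigma\ge\mathrm{sd}_Q(w^\top\psi^*)$.

Apply Lemma 4 to $Y=w^\top\psi^*$, with $B=\bar v\|w\|_\infty$ and $c'=c-2c_1$. It shows that $|w^\top\xi_Q|\le\ell$, outside a further event of probability at most $c-c_1$. Hence $T^*\in\mathbb{CI}$ with probability at least $1-c$.

For the rest of the proof, let $b$ be regular and write $g=T_s$.

**Step 2. The gradient estimate.** Apply (1) to each $Q_k$ and to each complementary sample. There are at most $2\log N$ such samples, each of size at least $N_{\bar k}$. With probability tending to one, (1) holds for all of them, and its remainder is $o(N^{-1/2})$ uniformly. For large $N$, the radii used in Algorithm 1 lie within the range allowed in (1).

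Write $\xi_k=(Q_k-s)[\psi^*]$. Differentiability of $g$ at $0$ gives
$$w_j=\sqrt{N_{\bar k}}\,\big[g(\mathbf e_j/\sqrt{N_{\bar k}}-\xi_{\bar k})-g(-\xi_{\bar k})\big]+o_p(1)=w_j^*+o_p(1).$$
In the same way, $w(P_N)\to w^*$ in probability.

**Step 3. Ties do not affect the variance.** Suppose that, on a set of positive $s$-measure, $p^*x_i^*>0$ and buyer $j$ also bids $p^*$. Move a small part of the share of $i$ on this set to $j$. This shows that $g(\epsilon(\mathbf e_j-\mathbf e_i))=g(0)$ for small $\epsilon>0$, so $w_i^*=w_j^*$. Consequently, on $s$-almost every item of positive price, all highest bidders have the same entry of $w^*$.

Let $E_\eta$ be the set of items for which $e^{-2\eta}p^*\le\beta_j^*v_j<p^*$ for some $j$. It decreases to the empty set as $\eta\downarrow0$. If $\|\log\beta-\log\beta^*\|_\infty\le\eta$, then off $E_\eta$ every highest bidder at $\beta$ is a highest bidder at $\beta^*$. So, outside one fixed null set, every first-price spending $\psi$ at such a $\beta$ satisfies
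$$|w^\top\psi-w^{*\top}\psi^*|\le\bar v\|w-w^*\|_\infty+\bar v\|w^*\|_\infty\big(e^\eta-1+2\cdot1_{E_\eta}\big).$$

Take $\eta=N^{-1/4}$. By Lemmas 1 and 2, with probability tending to one, all the multipliers $\beta(Q,b+z)$ with $\|z\|\le R$ lie in this neighborhood. The right side above tends to zero in $L^2(Q)$ in probability. The law of large numbers now gives $\hat\sigma\to\sigma$ in probability, and the same argument applies to $\hat\sigma_{\rm W}$.

**Step 4. The pilot certifies linearity.** For fixed $k$, (1) and differentiability show that (2) holds with probability tending to one. Hence $\hat k\to\infty$ in probability.

By Markov's inequality and $N_k\ge N/(2k)$,
$$\mathbb P\big(\|\xi_k\|>k^2/(2\sqrt N)\big)\le8\bar v^2k^{-3}.$$
These bounds are summable. So, with probability tending to one, $\hat k$ passes the test and $\|\xi_{\hat k}\|\le\hat k^2/(2\sqrt N)$.

Apply (2) and (1) at $z=y+\xi_{\hat k}$ and at $z=\xi_{\hat k}$, and subtract. This gives
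$$\sup_{\|y\|\le\hat k^2/(2\sqrt N)}|g(y)-g(0)-w^\top y|=o_p(N^{-1/2}). \tag{6}$$

**Step 5. Length.** We have $R=O(\sqrt{\hat k/N})$ and $\xi_Q=O_p(N^{-1/2})$. With probability tending to one, (6) therefore applies to $y=z-\xi_Q$ for all $\|z\|\le R$. Together with (1), it gives
$$T_Q(z)=g(0)+w^\top(z-\xi_Q)+o_p(N^{-1/2})$$
uniformly over $\|z\|\le R$. So $\mathbb{CI}$ has length at most $2\ell+o_p(N^{-1/2})$.

Finally, $M/N\to1$, $q\to q_c$ and $\hat\sigma\to\sigma$ in probability, while $1/(c_1\sqrt M)=O(N^{-1/2}\log N)$. Hence $\sqrt N\ell\to q_c\sigma$ in probability. ∎

## C Related Work

**Pacing equilibrium.** Conitzer et al. (2022) introduced FPPE and proved its uniqueness, monotonicity and sensitivity properties. Lemma 2 is a version of their comparison argument. Gao & Kroer (2022) developed the continuum model.

**Inference for market equilibria.** Liao, Gao & Kroer (2023) give finite-sample Euclidean error bounds for linear Fisher markets, with polynomial dependence on $n$. Liao & Kroer (2023) prove normality and local minimax optimality for uncontaminated FPPE under SMO and SCS, and Liao & Kroer (2024b) add convergence rates. Liao & Kroer (2024a) remove SCS from the limit theory and develop bootstrap methods, but they retain SMO. To our knowledge, Theorems 1–3 are new even for $\alpha=0$.

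**Interference in auction markets.** The contamination model, its use for parallel tests and the first-order surrogate are due to Liao et al. (2025). Munro (2025) estimates global treatment effects in designed markets by recomputing an equilibrium from reweighted data, which is close in spirit to our estimator.

**Statistical tools.** The expansion (1) is of the kind that Bahadur (1966) proved for sample quantiles. The repair step in Lemma 3 is a network-flow form of the error bound of Hoffman (1952). Spending a small part of the error probability on a confidence set for a nuisance parameter is due to Berger & Boos (1994). Budanova & Mbakop (2026) combine test inversion with box constraints to obtain asymptotic intervals for the values of linear programs.

## D Parallel A/B Tests under Interference

In the design of Liao et al. (2025), submarket $k$ has buyers $C_k$ and supply $s_k$, and two arms $a\in\{0,1\}$ are sampled independently. The treatment effect is $\tau_k=\mathrm{REV}_k(1)-\mathrm{REV}_k(0)$. Here $\mathrm{REV}_k(a)$ is the revenue of the isolated submarket under the values of arm $a$.

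**Step 1. Estimation.** In arm $a$, keep the $N_{a,k}$ good items of submarket $k$ and treat all other items as bad. This is allowed because our results hold for every $\alpha<1$. Compute the revenue estimates of Sec. 4.2, and let $\hat\tau_k$ be their difference.

**Step 2. Asymptotic inference.** Almost every budget vector is regular in both arms. For such budgets, Theorem 2 shows that $\hat\tau_k$ is asymptotically normal around $\tau_k$, with variance $\sigma_{1,k}^2/N_{1,k}+\sigma_{0,k}^2/N_{0,k}$. Here $\sigma_{a,k}$ is the revenue standard deviation of Sec. 4.4, which Theorem 3 estimates consistently.

**Step 3. Finite-sample inference.** Run Algorithm 1 at level $1-c/2$ in each arm, and take all differences between a point of the treatment interval and a point of the control interval. By a union bound, this set covers $\tau_k$ with probability at least $1-c$ in every market.
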